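\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof for Directed Maximum Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a digraph of order $n$ which has a
rooted spanning tree and minimum in-degree at least $3$ contains a rooted
subtree with at least $\sqrt{n/3}$ leaves. For oriented graphs, minimum
in-degree $2$ suffices. This implies the bound $(n/2)^{1/5}-1$ of Alon, Fomin,
Gutin, Krivelevich and Saurabh, and improves the bound $\sqrt n/4$ of Bonsma
and Dorn. The proof numbers the vertices greedily, colors them greedily with
three colors, and counts the leaves of three forests. The same numbering gives
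the decomposition theorem of Alon et al., and hence their fixed parameter
tractability results.
\end{abstract}

\section{Introduction}\label{intro}

A connected undirected graph of order $n$ and minimum degree at least $3$ has a
spanning tree with at least $n/4+2$ leaves \cite{KW}. This paper is about the
directed counterpart of that result. An {\em out-tree} of a digraph $D$ is a
rooted tree in $D$ whose arcs all point away from the root. Its {\em leaves}
are the vertices without children, and it is an {\em out-branching} if it spans
$D$. Let $\ell(D)$ and $\ell_s(D)$ be the largest numbers of leaves in an
out-tree and in an out-branching of $D$, respectively, with $\ell_s(D)=0$ if
there is no out-branching.

Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{A1} introduced the class
$\cal L$ of digraphs with $\ell_s(D)\in\{0,\ell(D)\}$, which contains the
strongly connected and the acyclic digraphs. Their main combinatorial theorem
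states that
\[
\ell_s(D)\ge (n/2)^{1/5}-1
\]
whenever $D\in\cal L$ has order $n$, has an out-branching, and either has
minimum in-degree at least $3$ or is an oriented graph of minimum in-degree at
least $2$. They also proved that a digraph in $\cal L$ with $0<\ell_s(D)<k$ has
pathwidth at most $k^3$. From this they deduced that the problem $k$-DMLOT (is
$\ell(D)\ge k$?) is fixed parameter tractable (FPT), and that the problem
$k$-DMLOB (is $\ell_s(D)\ge k$?) is FPT on $\cal L$.

We know of three proofs of the combinatorial theorem. Each isolates one long
path in an out-branching and studies the arcs entering it.

\begin{itemize}
\item The original proof \cite{A1} bounds separately the arcs coming from other
paths, the forward arcs and the backward arcs. The forward arcs are handled
through the perfection of interval graphs.

\item In \cite{A2} the same authors obtain $(n/4)^{1/3}-1$. They take an
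out-branching that is locally optimal under arc exchanges and cut it into
unbranched paths. For each path they sort the remaining vertices into four
classes, and then estimate the depth and the number of leaves of two families
of trees formed by backward arcs.

\item Bonsma and Dorn \cite[Theorem 15]{BD} prove $\ell(D)\ge\sqrt n/4$. They
keep the framework of \cite{A2} and add a more elaborate construction
\cite[Lemma 14]{BD}, which extracts $p/8$ leaves from a suitable path on $p$
vertices. The exponent $1/2$ is optimal, by examples in \cite{A2}.
\end{itemize}

\noindent{\bf Our Contribution.} Under the same degree assumptions we show that
every digraph with an out-branching satisfies $n\le 3\,\ell_s(D)\,\ell(D)$
(Theorem~\ref{main}). On $\cal L$ this gives $\ell_s(D)\ge\sqrt{n/3}$. The
whole proof consists of Lemmas~\ref{order} and~\ref{forests} and uses no
outside result. It needs no local optimization, no choice of a long path and no
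estimate of depths. Both degree assumptions are treated at once. In
Section~\ref{alg} we use Lemma~\ref{order} again to recover the algorithmic
results of \cite{A1}, with pathwidth $k^2$ in place of $k^3$.

Several ingredients have predecessors. The forest of backward arcs, and the use
of the out-neighbors of a path as leaves, come from \cite{A1}.
Lemma~\ref{order} takes the place of the locally optimal out-branchings of
\cite{A2,BD}. Its greedy rule is close to the way Kneis, Langer and Rossmanith
\cite{KLR} grow a tree, by attaching all new out-neighbors of a vertex and
following unbranched paths; see also \cite{DGKY}. Lemma~\ref{forests} takes the
place of \cite[Lemma 14]{BD}. Drescher and Vetta \cite{DV} and Daligault and
Thomass\'e \cite{DT} also produce many leaves by combining arcs that run in
opposite directions along an ordering. We have not found the count over three
forests in earlier work.

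\section{Preliminaries}

Digraphs are finite and have no loops or parallel arcs. An {\em oriented graph}
is a digraph in which no two vertices are joined in both directions. If $uv$ is
an arc, then $u$ is an {\em in-neighbor} of $v$ and $v$ is an {\em
out-neighbor} of $u$. If this arc lies in an out-tree, we also call $u$ the
{\em parent} of $v$ and $v$ a {\em child} of $u$. An out-tree with a single
vertex has one leaf. We write $[n]=\{1,\ldots,n\}$.

Suppose that the vertices of $D$ have been numbered, so that $V(D)=[n]$. We
call a vertex $i$ {\em regular} if $i-1$ is an in-neighbor of $i$ and all other
in-neighbors of $i$ are larger than $i$. The remaining vertices, among them
vertex $1$, are {\em irregular}.

The rest of this section is needed only in Section~\ref{alg}. A {\em path
decomposition} of $D$ is a sequence of vertex sets, called {\em bags}, such
that the two ends of every arc lie in a common bag and the bags containing any
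given vertex form a nonempty interval of the sequence. Its {\em width} is the
largest size of a bag minus one. The least possible width is the {\em
pathwidth} of $D$; directions of arcs play no role in it. As in \cite{A1}, the
algorithms rely on the following case of Courcelle's theorem.

\begin{proposition}[\cite{C}]\label{courcelle}
Let $\varphi$ be a monadic second order sentence, with quantifiers over
vertices, arcs, and sets of these. Given a digraph $D$ of order $n$ and a path
decomposition of $D$ of width at most $w$, one can decide whether $D$ satisfies
$\varphi$ in time $g(\varphi,w)\,n^{O(1)}$, where $g$ is computable.
\end{proposition}

\section{Combinatorial Lower Bounds}\label{comb}

We first find a numbering with few irregular vertices.

\begin{lemma}\label{order}
If $D$ has an out-branching, then its vertices can be numbered so that at most
$\ell_s(D)$ of them are irregular.
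\end{lemma}

\pf Give the number $1$ to the root of an out-branching. Suppose that
$1,\ldots,i$ have been assigned and $i<n$. Every vertex is reachable from $1$,
so some unnumbered vertex has a numbered in-neighbor. Give the number $i+1$ to
such a vertex, preferring one whose only numbered in-neighbor is $i$.

Every vertex $j>1$ now has an in-neighbor smaller than $j$. Taking the smallest
one as the parent of $j$ defines an out-branching $T$. If $i$ has a child in
$T$, then that child was a preferred candidate for the number $i+1$, and so
$i+1$ is regular. Thus every irregular vertex other than $1$ immediately
follows a leaf of $T$. The vertex $n$ is one further leaf, so $T$ has at least
as many leaves as there are irregular vertices.\qed

Under our degree assumptions a regular vertex has two possible parents, one
just before it and one after it. We choose between them in three different
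ways.

\begin{lemma}\label{forests}
Let $D$ be a digraph on $[n]$ with $r$ irregular vertices. If $D$ has minimum
in-degree at least $3$, or is an oriented graph of minimum in-degree at least
$2$, then $n\le 3r\,\ell(D)$.
\end{lemma}

\pf For each regular vertex $i$ choose an in-neighbor $f(i)>i$ such that
\begin{equation}\label{skip}
f(i)\ne i+1\quad\mbox{if $i+1$ is regular.}
\end{equation}
If $i$ has in-degree at least $3$, there are two larger in-neighbors to choose
from. In the oriented case there is at least one, and (\ref{skip}) is automatic
because a regular $i+1$ is an out-neighbor of $i$.

Color $1,2,\ldots,n$ in this order with three colors, so that the color of
$i+1$ differs from that of $i$ and, if $f^{-1}(i)$ is a single vertex $j$, also
from that of $j$. This is possible, since $j<i$ and at most two colors are
forbidden at each step. For each color $c$, let $F_c$ be the spanning
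subdigraph of $D$ in which no arc enters an irregular vertex, and exactly one
arc enters each regular vertex $i$, coming from
\[
i-1\ \mbox{ if $i$ has color $c$},\qquad\qquad f(i)\ \mbox{ otherwise.}
\]

Suppose that $F_c$ has a directed cycle, and let $i$ be its largest vertex. The
cycle enters $i$ from $i-1$, so $i$ has color $c$ and $i-1$ does not. Hence the
cycle enters $i-1$ from $f(i-1)$. But $f(i-1)>i$ by (\ref{skip}), a
contradiction. So $F_c$ is a disjoint union of $r$ out-trees, rooted at the
irregular vertices, and it has at most $r\,\ell(D)$ leaves.

A child of $i$ in $F_c$ is either the vertex $i+1$, if it has color $c$, or a
vertex of $f^{-1}(i)$ that does not have color $c$. Therefore:
\begin{itemize}
\item if $f^{-1}(i)=\emptyset$, then $i$ is a leaf of $F_c$ for every color $c$
not used on $i+1$;
\item if $f^{-1}(i)=\{j\}$, then $i$ is a leaf of $F_c$ when $c$ is the color
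of $j$.
\end{itemize}
Thus every vertex $i$ is a leaf in at least $2-|f^{-1}(i)|$ of the three
forests. Summing over $i$ gives
\[
3r\,\ell(D)\ \ge\ \sum_{i=1}^n\bigl(2-|f^{-1}(i)|\bigr)\ =\ 2n-(n-r)\ \ge\ n.
\]
\qed

\begin{theorem}\label{main}
Let $D$ be a digraph of order $n$ with an out-branching, and suppose that
\begin{enumerate}
\item[(a)] $D$ is an oriented graph of minimum in-degree at least $2$, or
\item[(b)] $D$ has minimum in-degree at least $3$.
\end{enumerate}
Then $n\le 3\,\ell_s(D)\,\ell(D)$. In particular $\ell(D)\ge\sqrt{n/3}$, and if
$D\in\cal L$ then $\ell_s(D)\ge\sqrt{n/3}$.
\end{theorem}

\pf Apply Lemma~\ref{forests} to the numbering of Lemma~\ref{order}. The last
two assertions follow because $\ell_s(D)\le\ell(D)$, with equality when
$D\in\cal L$.\qed

Since $3x^2\le 2(x+1)^5$ for $x\ge0$, Theorem~\ref{main} contains both parts of
the main combinatorial theorem of \cite{A1}.

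\section{Parameterized Algorithms}\label{alg}

The numbering of Lemma~\ref{order} also gives a path decomposition, with no
assumption on degrees.

\begin{theorem}\label{decomp}
Given a digraph $D$ with an out-branching and a positive integer $k$, one can
find in polynomial time either an out-tree with at least $k$ leaves or a path
decomposition of $D$ of width at most $k^2$. In particular, a digraph
$D\in\cal L$ with $0<\ell_s(D)<k$ has pathwidth at most $k^2$.
\end{theorem}

\pf Construct the numbering and the out-branching $T$ from the proof of
Lemma~\ref{order}, and let $X$ be the set of irregular vertices. If $T$ has at
least $k$ leaves we are done, so assume that it has fewer. Then $|X|\le k-1$.

For each $i\in[n]$, cut the sequence $i,i+1,\ldots,n$ in front of every
irregular vertex. As $1\in X$, this splits it into at most $k-1$ directed
paths. If one of these paths has $k$ out-neighbors outside itself, attaching
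them to it gives an out-tree with at least $k$ leaves. Otherwise each of the
sets
\[
W_i=\{j<i:\ j\mbox{ has an in-neighbor in }\{i,\ldots,n\}\}
\]
has at most $(k-1)^2$ elements. Put
\[
B_i=X\cup W_i\cup\bigl(\{i,i+1\}\cap[n]\bigr).
\]
Both ends of an arc $ij$ lie in $B_i$: if $j<i$ then $j\in W_i$, and if $j>i$
then $j=i+1$ or $j\in X$. An irregular vertex lies in every bag. A regular
vertex $j$ lies in $B_i$ exactly when $j-1\le i\le m$, where $m$ is the largest
among $j$ and its in-neighbors. So $B_1,\ldots,B_n$ is a path decomposition,
and its width is at most $(k-1)+(k-1)^2+1\le k^2$.\qed

\begin{theorem}[\cite{A1}]\label{fpt}
The problem $k$-DMLOT is FPT on all digraphs, and $k$-DMLOB is FPT on $\cal L$.
\end{theorem}

\pf For a vertex $v$, let $D_v$ be the subdigraph induced by the vertices
reachable from $v$. It has an out-branching and contains every out-tree rooted
at $v$, so $\ell(D)=\max_v\ell(D_v)$. Apply Theorem~\ref{decomp} to each $D_v$.
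If it returns an out-tree, the answer is yes. If it returns a decomposition,
decide whether $\ell(D_v)\ge k$ by Proposition~\ref{courcelle}. The sentence
required says that there are a vertex set $S$, a vertex $s\in S$ and a set $A$
of arcs within $S$ such that no arc of $A$ enters $s$, exactly one enters each
other vertex of $S$, some arc of $A$ leaves each proper subset of $S$
containing $s$, and $k$ distinct vertices of $S$ are tails of no arc of $A$.

Now let $D\in\cal L$. If no $D_v$ equals $D$, then $\ell_s(D)=0$. Otherwise
$\ell_s(D)=\ell(D)$, and the first algorithm applies.\qed

\section{Concluding Remarks and Open Problems}

Section~\ref{alg} shows that one numbering accounts for both the combinatorial
and the algorithmic part of \cite{A1}, but its estimates are not the best
known. Pathwidth $O(k\log k)$ is obtained in \cite{A2} and treewidth $O(k)$ in
\cite{BD}. Branching algorithms solve $k$-DMLOB on all digraphs in time
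$4^kn^{O(1)}$ \cite{KLR} and $3.72^kn^{O(1)}$ \cite{DGKY}.

The proof of Theorem~\ref{main} is constructive. One of the out-trees making up
the three forests has at least $n/(3r)$ leaves, while $T$ has at least $r$. The
better of the two has at least $\sqrt{n/3}$ leaves and can be found in
polynomial time.

There are strongly connected digraphs of minimum in-degree $3$ with
$\ell_s(D)=O(\sqrt n)$ \cite{A2}, so only the constant in the bound
$\sqrt{n/3}$ can be improved. We do not know its best value, nor whether that
value is the same in cases (a) and (b) of Theorem~\ref{main}.

\end{document}
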